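# Normalized solutions of every mass for nonlinear Schrödinger equations on arbitrary bounded domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Dirichlet problem $-\Delta u=\omega u+|u|^{p-2}u$, $\int u^2=\mu$, has infinitely many solutions on every bounded open subset of $\mathbb R^N$, for every $\mu>0$ and every $p>2$ up to and including the Sobolev exponent. For $p\ge 2+4/N$, even the existence of one solution was open. For $p>2+4/N$ we also find the sharp growth rate of the largest mass that a solution of Morse index at most $k$ can have. The existence theorem extends to trapping and Coulomb potentials, compact manifolds, Neumann conditions, and fractional and polyharmonic operators.

## 1. Introduction

Given an open set $\Omega\subset\mathbb R^N$, an exponent $2<p<\infty$ and a mass $\mu>0$, we look for a real function $u\in H^1_0(\Omega)$ and a frequency $\omega\in\mathbb R$ such that

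$$-\Delta u=\omega u+|u|^{p-2}u,\qquad \int_\Omega u^2=\mu. \tag{1}$$

Many papers write $\lambda=-\omega$. The solutions are the critical points of
$$E(u)=\frac12\int|\nabla u|^2-\frac1p\int|u|^p$$
under the mass constraint. For $p>2+4/N$, and for $p=2+4/N$ with $\mu$ large, $E$ is unbounded below on the constraint.

Put $2^*=2N/(N-2)$ if $N\ge3$, and $2^*=\infty$ otherwise. The *Morse index* $m(u)$ of a solution is the largest dimension of a subspace of $H_0^1(\Omega)$ on which the form
$$L_u(v)=\int|\nabla v|^2-\omega v^2-(p-1)|u|^{p-2}v^2$$
is negative definite.

### Previous results

Carrillo, Galant, Jeanjean and Troestler [6] obtained infinitely many solutions of every mass for a mass-supercritical problem without scale invariance, namely on noncompact metric graphs with a localized nonlinearity. Their proof needs a half-line, and they left the compact case open. Galant and Weth [14] settled compact graphs by exploiting the large spectral gaps available in dimension one.

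For (1) with $N\ge2$, the case $p<2+4/N$ is classical. For $p\ge2+4/N$ the following was known.

* **Small masses.** After the work of Noris, Tavares and Verzini on the ball [19], Pierotti and Verzini [20] proved existence on general domains for small masses. Further existence and multiplicity results for restricted masses are in [10, 14, 23], and for $p=2^*$ in [8, 21].
* **An obstruction.** Let $\mathfrak A_k$ be the set of masses of solutions with $m(u)\le k$. On bounded $C^1$ domains with $p<2^*$, the set $\mathfrak A_k$ is bounded [20]. That paper asks for lower bounds on $\sup\mathfrak A_k$ and for intervals contained in $\mathfrak A_k$.
* **Special domains.** Arbitrary masses had been reached only on symmetric domains, such as boxes [20], annuli and balls; see the account in [22]. Soave [22] recently found infinitely many radial solutions of every mass in the ball for $p<2^*$. Wang and Yin [25] showed that radial solutions in the ball have bounded mass when $p\ge2^*$.

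Soave [22] singles out the following as arguably "the most elementary unresolved question" of the subject: *given a bounded domain, a mass $\mu>0$ and $p<2^*$, does (1) have at least one solution?* He also asks whether every mass is attained for $p\ge 2^*$, and whether the ball carries nonradial solutions of every mass when $N=2,3$.

### New results

Let $e_1\le e_2\le\cdots$ be the Dirichlet eigenvalues of $\Omega$, and put
$$\sigma=\frac4{N(p-2)}.$$

**Theorem 1.** *Let $\Omega\subset\mathbb R^N$, $N\ge1$, be any nonempty open set of finite measure, and let $2<p\le2^*$, $p<\infty$. Then (1) has infinitely many solutions for every $\mu>0$. More precisely:*

*(a) For each $\varepsilon\in(0,1)$ there is $c=c(\Omega,p,\varepsilon)>0$ such that, for all $k\ge1$ and all $0<\mu\le ck^\sigma$, problem (1) has a solution with*
$$(1-\varepsilon)e_k\le\omega<\frac{2E(u)}\mu\le e_k,\qquad m(u)\le k.$$

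*(b) If $p<2^*$, there is $C=C(\Omega,p)$ such that, for all $\mu>0$ and $k\ge1$, problem (1) has at least $k-C\mu k^{1-\sigma}$ pairs $\pm u$ of solutions with $E(u)\le\mu e_k/2$.*

This answers Soave's main question, and also his question on the exponent $p=2^*$. Applying the theorem to a half-ball and reflecting oddly gives infinitely many nonradial solutions of every mass in the ball, for every $N\ge2$.

By (b), for each fixed mass the number of pairs of solutions is asymptotically at least the number of linear eigenstates below the same energy. If $\Omega$ is connected, solutions with $\omega\ge e_1$ change sign, as one sees by testing with the first eigenfunction.

The range of masses in (a) is optimal up to a constant.

**Theorem 2.** *Let $\Omega$ and $p$ be as in Theorem 1, with $p>2+4/N$. Every solution of (1) with $m(u)\le k$, $k\geq 1$, satisfies*
$$\mu\le C(N,p)\,|\Omega|^{1-\sigma}k^\sigma.$$
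*Hence there are $c,C>0$, depending only on $\Omega$ and $p$, such that*
$$(0,ck^\sigma]\subset\mathfrak A_k\subset(0,Ck^\sigma]\qquad\text{for all }k\ge1 .$$

The method applies to other operators and nonlinearities. Let $f\in C^1(\mathbb R)$ be odd, let $F(y)=\int_0^yf$, and assume that for some $\kappa\ge0$ and $\kappa_0,\kappa_1>0$,

$$|f'(y)|\le\kappa+\kappa_1|y|^{p-2},\qquad 2F(y)\ge-\kappa y^2,\qquad yf(y)-2F(y)\ge\kappa_0|y|^p-\kappa y^2. \tag{f}$$

For the pure power we take $\kappa=0$, $\kappa_0=1-2/p$ and $\kappa_1=p-1$. Condition (f) also covers $|y|^{p-2}y+a|y|^{r-2}y$ for all $a\in\mathbb R$ and $2<r<p$.

**Theorem 3.** *Let $A$ be one of the following operators.*

1. *$-\Delta+V$ on $\mathbb R^N$, with $V$ locally bounded and $V(x)\to+\infty$ as $|x|\to\infty$. Put $d=N$.*
2. *The nonnegative Laplacian on a closed Riemannian manifold, on a bounded Lipschitz domain with Neumann conditions, or on a compact metric graph with Kirchhoff conditions. Let $d$ be the dimension.*
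3. *$(-\Delta)^s$, $s>0$, on a bounded open set $\Omega\subset\mathbb R^N$, with form domain the closure of $C_c^\infty(\Omega)$ in $H^s(\mathbb R^N)$. Put $d=N/s$.*

*Let $f$ satisfy (f) with $2<p<\infty$, and with $p\le 2d/(d-2)$ if $d>2$. Then for every $\mu>0$ the equation $Au=\omega u+f(u)$ has a sequence of weak solutions with $\|u\|_2^2=\mu$ and $\omega\to+\infty$.*

Case 1 includes the attractive cubic Gross–Pitaevskii equation in $\mathbb R^3$ with any such trap. For the pure power with Dirichlet conditions, case 3 proves the polyharmonic multiplicity statement conjectured in [14], in every dimension. Compact graphs, already treated in [14], are listed only because the same proof covers them.

**Theorem 4.** *Let $V\in L^r_{\rm loc}(\mathbb R^N)$ for some $r>\max\{1,N/2\}$, with $V(x)\to0$ as $|x|\to\infty$. Assume that $-\Delta+V$ has infinitely many negative eigenvalues, as is the case for $V=-Z/|x|$ with $Z>0$, $N\ge2$. Let $2+4/N<p\le2^*$, $p<\infty$. Then for every $\mu>0$ the equation*
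$$-\Delta u+Vu=\omega u+|u|^{p-2}u$$
*has a sequence of solutions in $H^1(\mathbb R^N)$ with mass $\mu$ and $\omega\to0^-$.*

No smallness or symmetry is assumed here; compare [3, 7, 18]. We do not treat $p>2^*$, and we use the oddness of $f$ in an essential way.

### Method and credit

We work in Galerkin spaces and penalize only the mass *in excess of* $\mu$. The penalized functional has a critical point of augmented Morse index at least $k$, at a level of order $\mu e_k$.

If the penalty were inactive at this point, its frequency would equal a number that we chose in advance, well below $e_k$. The nonlinearity would then have to create a fixed proportion of the $k$ nonpositive directions. By the Cwikel–Lieb–Rozenblum inequality, it creates only $o(k)$ of them at this level. So the penalty is active, and in the limit the mass is exactly $\mu$. Passing to the limit needs only compactness in $L^2$, which is why $p=2^*$ is allowed.

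Penalization of the mass appears in work of Buffoni, Esteban and Séré [5]. Morse index information was used to control Lagrange multipliers by Lions [17] and in [4, 6], but there through *upper* bounds on the index. Bahri and Lions [1] and Tanaka [24] combined *lower* bounds with eigenvalue counting to estimate unconstrained critical values. The new point is that a lower bound on the index forces the mass constraint to hold.

## 2. A finite-dimensional lemma

For a quadratic form $B$ on a real vector space, let $m(B)$ be the supremum of the dimensions of subspaces on which $B$ is negative definite. Let $m^*(B)$ be the corresponding supremum for subspaces on which $B\le0$. Then

$$m^*(B_1+B_2)\le m^*(B_1)+m^*(B_2). \tag{2}$$

Indeed, suppose $B_1+B_2\le0$ on a finite-dimensional space $Z$. Each $B_i$ is positive definite on a subspace of $Z$ of codimension at most $m^*(B_i)$, and these two subspaces intersect trivially.

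Let $n\ge2$, let $P=(\mathbb R^n\setminus\{0\})/\pm\simeq\mathbb{RP}^{n-1}$, and let $w$ generate $H^1(P;\mathbb Z_2)$. For an open symmetric set $U\subset\mathbb R^n\setminus\{0\}$, let $i(U)$ be the least $j\ge0$ such that $w^j$ restricts to zero on $U/\pm$. This is the Fadell–Rabinowitz index [11]. We use three standard properties.

* The index is monotone, and $i(U\cup U')\le i(U)+i(U')$, by the relative cup product.
* If $U$ contains a sphere centred at $0$ in a $j$-dimensional subspace, then $i(U)\ge j$, because $w^{j-1}\neq0$ on $\mathbb{RP}^{j-1}$.
* If $U$ misses a $k$-dimensional subspace $Z$, then $i(U)\le n-k$, because $(\mathbb R^n\setminus Z)/\pm\simeq\mathbb{RP}^{n-k-1}$.

The next lemma is a version of classical index estimates [1, 16, 24].

**Lemma 5.** *Let $1\le k<n$. Let $\Phi\in C^2(\mathbb R^n)$ be even, with $\Phi(0)=0$ and $\Phi(x)\to-\infty$ as $|x|\to\infty$.*

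*(a) If $0<a<b$ and $i(\{\Phi>a\})>n-k\ge i(\{\Phi>b\})$, then $\Phi$ has a critical point $x$ with $a\le\Phi(x)\le b$ and*
$$m(\Phi''(x))\le k\le m^*(\Phi''(x)). \tag{3}$$

*(b) If $m^*(\Phi''(0))<k$, then*
$$c_k(\Phi):=\sup\{a>0:\ i(\{\Phi>a\})>n-k\}$$
*is the value of $\Phi$ at a critical point satisfying (3). Moreover, $0<c_k(\Phi)\le\max_Z\Phi$ for every $k$-dimensional subspace $Z$.*

*Proof.* (a) Let $0<\delta<a/6$. Choose a smooth Morse function $G$ on $P$ that is uniformly $\delta$-close to $\Phi$ in $C^2$; see [15, Chapters 2 and 6]. Choose regular values $a'\in(a-2\delta,a-\delta)$ and $b'\in(b+\delta,b+2\delta)$ of $G$.

The set $Y_0=\{G\ge a'\}$ contains $\{\Phi>a\}/\pm$. It is compact, being closed in the compact set $\{\Phi\ge a/2\}/\pm$. The set $Y_1=\{G\ge b'\}$ lies in $\{\Phi>b\}/\pm$. Thus $w^{n-k}$ is nonzero on $Y_0$ and zero on $Y_1$, so $H^{n-k}(Y_0,Y_1;\mathbb Z_2)\ne0$.

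By Morse theory, $-G$ has a critical point of index $n-k$ in $Y_0\setminus Y_1$. There the $k$-th eigenvalue of $G''$ is negative and the $(k+1)$-th is positive. Let $\delta\to0$ and take a convergent subsequence of these points.

(b) We have $\Phi'(0)=0$, and $\Phi''(0)$ is positive definite on a subspace of dimension $n-k+1$. So $\Phi$ is positive on a small sphere of that subspace, and $c_k(\Phi)>0$. If $a\ge\max_Z\Phi$, then $\{\Phi>a\}$ misses $Z$; hence $c_k(\Phi)\le\max_Z\Phi$. Finally, apply (a) with $a\uparrow c_k(\Phi)$ and $b\downarrow c_k(\Phi)$. Condition (3) is preserved under limits. ∎

## 3. An existence criterion

Let $X$ be a $\sigma$-finite measure space with $L^2(X)$ infinite-dimensional. We assume:

**(H)** $Q$ is a closed, densely defined quadratic form on the real space $L^2(X)$, and is bounded below. Its domain $H$ embeds compactly in $L^2$ and continuously in $L^p$.

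Let $e_1\le e_2\le\cdots$ be the eigenvalues of $Q$, and let $H_n$ be the span of the first $n$ eigenfunctions. The union of the $H_n$ is dense in $H$. For a function or constant $W$, we write $Q-W$ for the form $v\mapsto Q(v)-\int Wv^2$ on $H$.

Let $f$ satisfy (f). A *solution of mass $\mu$* is a pair $(u,\omega)\in H\times\mathbb R$ with $\|u\|_2^2=\mu$ and
$$Q(u,v)=\omega\int uv+\int f(u)v\qquad\text{for all }v\in H.$$

**Proposition 6.** *Assume (H) and (f). Let $\mu>0$, $k\ge1$ and $\alpha<e_k$. Suppose that*
$$m^*\big(Q-\alpha-f'(u)\big)<k\quad\text{for all }u\in H\text{ with }\ \kappa_0\|u\|_p^p\le2\mu(e_k-\alpha+2\kappa). \tag{4}$$
*Then there is a solution of mass $\mu$ such that*
$$\omega\ge\alpha,\qquad \kappa_0\|u\|_p^p\le\mu(e_k-\omega+2\kappa),\qquad m\big(Q-\omega-f'(u)\big)\le k .$$

For the proof, put $h_n(M)=n(M-\mu)_+^3$ and define on $H_n$ the even $C^2$ function
$$\Phi_n(u)=Q(u)-\alpha\|u\|_2^2-2\int F(u)-h_n(\|u\|_2^2).$$
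Since $2F(y)\ge-\kappa y^2$, it tends to $-\infty$ at infinity. Write $M=\|u\|_2^2$ and $\omega=\alpha+h_n'(M)\ge\alpha$. For $v\in H_n$ we have

$$\tfrac12\Phi_n'(u)v=Q(u,v)-\omega\int uv-\int f(u)v, \tag{5}$$

$$\tfrac12\Phi_n''(u)[v,v]=\big(Q-\omega-f'(u)\big)(v)-2h_n''(M)\Big(\int uv\Big)^2, \tag{6}$$

$$\Phi_n(u)-\tfrac12\Phi_n'(u)u=\int\big(uf(u)-2F(u)\big)+Mh_n'(M)-h_n(M). \tag{7}$$

In particular,

$$\tfrac12\Phi_n''(u)=\big(Q-\alpha-f'(u)\big)\big|_{H_n}\qquad\text{if }\|u\|_2^2\le\mu. \tag{8}$$

**Lemma 7.** *Along a sequence $n\to\infty$, let $u_n\in H_n$ satisfy $\limsup\Phi_n(u_n)\le b<\infty$ and $|\Phi_n'(u_n)v|\le\delta_n\|v\|_2$ for all $v\in H_n$, where $\delta_n\to0$. Put $M_n=\|u_n\|_2^2$ and $\omega_n=\alpha+h_n'(M_n)$.*

*(a) We have $\limsup M_n\le\mu$ and*
$$\limsup\big[\kappa_0\|u_n\|_p^p+\mu(\omega_n-\alpha)\big]\le b+\kappa\mu.$$

*(b) Suppose that $M_n\ge\mu$ for all large $n$. Then, along a subsequence, $\omega_n\to\omega\ge\alpha$ and $u_n\to u$ weakly in $H$, strongly in $L^2$ and almost everywhere. The pair $(u,\omega)$ is a solution of mass $\mu$, and*
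$$\kappa_0\|u\|_p^p+\mu(\omega-\alpha)\le b+\kappa\mu.$$

*Proof.* (a) Since $(M-\mu)h_n'(M)=3h_n(M)$, we have $Mh_n'(M)-h_n(M)\ge\mu h_n'(M)$. So (7) and (f) give
$$\kappa_0\|u_n\|_p^p+\mu h_n'(M_n)\le b+\kappa M_n+\delta_nM_n^{1/2}+o(1).$$
As $h_n'(M_n)=3n(M_n-\mu)_+^2$, this forces $\limsup M_n\le\mu$. The second assertion follows from the same inequality.

(b) Now $M_n\to\mu$, and $\omega_n$ and $\|u_n\|_p$ are bounded. Note that $|f(y)|\le\kappa|y|+\kappa_1|y|^{p-1}$. Taking $v=u_n$ in (5) therefore shows that $u_n$ is bounded in $H$. By (H), a subsequence converges as stated, and $\|u\|_2^2=\mu$.

For $v\in H$ and measurable $D\subset X$, Hölder's inequality gives
$$\int_D|f(u_n)v|\le C\big(\|v\|_{L^2(D)}+\|v\|_{L^p(D)}\big).$$
So $\int f(u_n)v\to\int f(u)v$ by Vitali's theorem. We pass to the limit in (5) for $v\in\bigcup_j H_j$, and extend the resulting identity to $H$ by density. The last inequality follows from (a) and Fatou's lemma. ∎

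*Proof of Proposition 6.* Let $n>k$. By (8), and by (4) with $u=0$, we have $m^*(\Phi_n''(0))<k$. Put $\beta=e_k-\alpha+\kappa>0$. Then

$$\max_{H_k}\Phi_n\le\max_{M\ge0}\big[\beta M-n(M-\mu)_+^3\big]\le\beta\mu+\beta^{3/2}n^{-1/2}. \tag{9}$$

Lemma 5(b) gives critical points $u_n$ of $\Phi_n$ with $\limsup\Phi_n(u_n)\le\beta\mu$ and
$$m(\Phi_n''(u_n))\le k\le m^*(\Phi_n''(u_n)).$$

By Lemma 7(a), $u_n$ satisfies the $L^p$ bound in (4) for large $n$. If $\|u_n\|_2^2\le\mu$, then (8) and (4) give $m^*(\Phi_n''(u_n))<k$, a contradiction. Hence $\|u_n\|_2^2>\mu$ for large $n$. Lemma 7(b) now gives a solution of mass $\mu$ with the first two properties.

Suppose that $Q-\omega-f'(u)$ is negative definite on a space $Z$ of dimension $k+1$. By density we may assume that $Z\subset H_j$ for some $j$. Vitali's theorem gives $\int f'(u_n)vz\to\int f'(u)vz$ for all $v,z\in Z$. Since $h_n''\ge0$, formula (6) shows that $\Phi_n''(u_n)$ is negative definite on $Z$ for large $n$. This contradicts $m(\Phi_n''(u_n))\le k$. ∎

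## 4. Proofs of Theorem 1(a) and Theorem 3

From now on,
$$q=\frac p{p-2},\qquad\text{so that}\qquad q-1=\frac2{p-2}>0 .$$
The restriction on $p$ in Theorem 3 is equivalent to $q\ge d/2$. In Theorem 1 it is equivalent to $q\ge N/2$.

We use Cwikel's theorem [9]: *if $2<\rho<\infty$, $a\in L^\rho(\mathbb R^N)$ and $g\in L^{\rho,\infty}(\mathbb R^N)$, then the $j$-th singular value of $a(x)g(-i\nabla)$ is at most $C_{N,\rho}\,j^{-1/\rho}\|a\|_\rho\|g\|_{\rho,\infty}$.* It has the following well-known consequence, which contains the Cwikel–Lieb–Rozenblum inequality.

**Lemma 8.** *Let $s>0$, $d=N/s$, $1<r<\infty$ and $r\ge d/2$. For all $t>0$ and $0\le W\in L^r(\mathbb R^N)$, the form of $(-\Delta)^s+t-W$ on $H^s(\mathbb R^N)$ satisfies*
$$m^*\big((-\Delta)^s+t-W\big)\le C_{N,s,r}\,t^{d/2-r}\int W^r .$$

*Proof.* Put $g_t(\xi)=(|\xi|^{2s}+t)^{-1/2}$. Since $2rs\ge N$, we have $g_t\in L^{2r,\infty}$, and scaling gives $\|g_t\|_{2r,\infty}^{2r}=Ct^{d/2-r}$. If the form is nonpositive on a $j$-dimensional space, then the $j$-th singular value of $W^{1/2}g_t(-i\nabla)$ is at least $1$. Apply Cwikel's theorem with $\rho=2r$. ∎

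Let $Q$ satisfy (H), and let $\mathcal N(\tau)=\#\{j:e_j\le\tau\}=m^*(Q-\tau)$. Suppose that, for some $t>0$,

$$m^*(Q+t-W)\le L\,t^{d/2-q}\int W^q\qquad\text{for all }0\le W\in L^q. \tag{C}$$

For $0<\delta<1$, condition (f) gives the inequality of forms
$$Q-\alpha-f'(u)\ \ge\ (1-\delta)\Big[Q-\frac{\alpha+\kappa+\delta t}{1-\delta}\Big]+\delta\Big[Q+t-\frac{\kappa_1}\delta|u|^{p-2}\Big].$$
Since $(p-2)q=p$, it follows from (2) and (C) that

$$m^*\big(Q-\alpha-f'(u)\big)\le\mathcal N\Big(\frac{\alpha+\kappa+\delta t}{1-\delta}\Big)+L\Big(\frac{\kappa_1}\delta\Big)^q\,t^{d/2-q}\,\|u\|_p^p. \tag{10}$$

### Proof of Theorem 1(a)

Take $Q(u)=\int|\nabla u|^2$ on $H^1_0(\Omega)$ and $f(y)=|y|^{p-2}y$, so that $\kappa=0$. Condition (H) holds because $|\Omega|<\infty$. By Lemma 8 and extension by zero, (C) holds with $d=N$ for all $t>0$.

Weyl's law $\mathcal N(\tau)\sim C_N|\Omega|\tau^{N/2}$ holds for the Dirichlet Laplacian on every open set of finite measure (Rozenblum; see [13, Chapter 3]). Since $e_1>0$, the ratio $e_k/k^{2/N}$ lies between two positive constants for all $k\geq 1$.

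In (10) choose
$$t=e_k,\qquad \alpha=(1-\varepsilon)e_k,\qquad \delta=\varepsilon/4.$$
The first term on the right is $\mathcal N(\theta e_k)$, where $\theta=(4-3\varepsilon)/(4-\varepsilon)<1$. We have $\mathcal N(\theta e_k)<k$ for every $k$, and $\mathcal N(\theta e_k)/k\to\theta^{N/2}<1$. So there is $\gamma>0$ with $\mathcal N(\theta e_k)\le(1-\gamma)k$ for all $k$.

For $u$ as in (4), the second term in (10) is at most
$$C\mu\,e_k^{N/2-q+1}=C\mu\,e_k^{N/2}\,e_k^{-2/(p-2)}\le C'\mu\,k^{1-\sigma}. \tag{11}$$
Hence (4) holds whenever $\mu\le ck^\sigma$, with $c=\gamma/(2C')$.

Proposition 6 gives a solution with $\omega\ge(1-\varepsilon)e_k$, $m(u)\le k$ and $\kappa_0\|u\|_p^p\le\mu(e_k-\omega)$. Testing the equation with $u$ gives

$$2E(u)=\omega\mu+\kappa_0\|u\|_p^p, \tag{12}$$

so $\omega\mu<2E(u)\le\mu e_k$.

For fixed $\mu$ this applies to all large $k$. The frequencies tend to $+\infty$, and $u$ determines $\omega$. So there are infinitely many solutions. ∎

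### Proof of Theorem 3

We first prove an abstract statement.

**Theorem 9.** *Assume (H), (f) and $Q\ge0$. Suppose that there are $d,L,C>0$ such that (C) holds for all $t\ge1$, and $e_k\le Ck^{2/d}$ for all $k$. Then for every $\mu>0$ there are solutions of mass $\mu$ with arbitrarily large $\omega$.*

*Proof.* Put $D=2^{1+2/d}$. There are infinitely many $j$ with $e_{2j}\le De_j$. Otherwise some $j$ with $e_j>0$ would satisfy $e_{2^lj}\ge D^le_j$ for all $l$, contradicting the growth bound.

For such a $j$, taken large, choose $k=2j$, $\alpha=t=e_j/4$ and $\delta=1/2$. The first term in (10) is $\mathcal N(\tfrac34e_j+2\kappa)<j$. For $u$ as in (4), the second term is at most
$$C\mu\,e_j^{d/2-q+1}\le C'\mu\,j\,e_j^{1-q}\le j,$$
because $q>1$ and $e_j\to\infty$. So (4) holds, and Proposition 6 gives a solution with $\omega\ge e_j/4$. ∎

It remains to check these hypotheses for the operators in Theorem 3. In case 1, we shift $\omega$ so that $V\ge0$. Condition (H) follows from the Sobolev and Rellich theorems, together with $V\to\infty$ in case 1.

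*The eigenvalue bound.* Fix a cube in the domain, in a chart or in an edge. Divide each side into $l$ equal parts, and put a rescaled copy of a fixed bump function in each subcube. On the span of these functions, $Q(v)\le Cl^2\|v\|_2^2$ in cases 1 and 2. In case 3, $Q(v)\le Cl^{2s}\|v\|_2^2$; this is immediate for integer $s$ and follows by interpolation for other $s$. The min-max principle gives $e_k\le Ck^{2/d}$.

*Condition (C).* In cases 1 and 3 it follows directly from Lemma 8.

In case 2 there is an injective linear map $T:H\to H^1(\mathbb R^d)$, bounded in both the $L^2$ and $H^1$ norms, with the following property. For each $0\le W\in L^q$ there is $\widetilde W\ge0$ on $\mathbb R^d$ such that
$$\|\widetilde W\|_q\le C\|W\|_q,\qquad \int Wv^2\le\int\widetilde W\,(Tv)^2\quad\text{for all }v\in H .$$
For a Lipschitz domain, take Stein's extension operator. For a graph, place the edges in $\mathbb R$ as disjoint closed intervals and extend. For a manifold, take finitely many charts with disjoint images and subordinate cutoffs with $\sum\psi_i^2=1$, and let $Tv$ be the sum of the functions $\psi_iv$ read in these charts.

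For $t\ge1$ we have
$$\|\nabla Tv\|_2^2+t\|Tv\|_2^2\le C\big(Q(v)+t\|v\|_2^2\big).$$
So if $Q+t-W\le0$ on a space $Z$, then $-\Delta+t-C\widetilde W\le0$ on $TZ$. Lemma 8 gives (C). ∎

## 5. Counting solutions: proof of Theorem 1(b)

Fix $\mu$ and $k$. We use the functions $\Phi_n$ of Section 3 for problem (1), with $\alpha=-e_k$. Put $b=2\mu e_k$. By (9), $\limsup_n\max_{H_k}\Phi_n\le b$.

By (C) with $t=e_k/2$ and the computation (11), there is an integer $0\le j_0\le C\mu k^{1-\sigma}$ such that

$$m^*\big(Q+\tfrac12e_k-f'(u)\big)\le j_0\qquad\text{whenever }\kappa_0\|u\|_p^p\le2b. \tag{13}$$

Let $\mathcal S$ be the set of solutions of (1) with $E\le\mu e_k/2$. We may assume that $\mathcal S$ is finite and that $j_0<k$. We show that the finite set
$$\mathcal T=\{2E(v)+\mu e_k:\ v\in\mathcal S\}$$
has at least $k-j_0$ elements.

Let $U$ be the union of pairwise disjoint open $L^2$-balls of equal radius centred at the points of $\mathcal S$. Choose an even smooth function $\chi:L^2\to[0,1]$, with bounded first and second derivatives, that is supported in $U$ and equals $1$ near $\mathcal S$. The quotient $(U\cap H_n)/\pm$ is a disjoint union of convex sets, so $i(U\cap H_n)\le1$.

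**Claim.** *Let $0\le\varepsilon_n\to0$ and $\Psi_n=\Phi_n+3\varepsilon_n\chi$. Let $v_n\in H_n$ be critical points of $\Psi_n$ with $\limsup\Psi_n(v_n)\le b$ and $m^*(\Psi_n''(v_n))>j_0$. Then, along a subsequence, $v_n\to v\in\mathcal S$ in $L^2$, and $\Phi_n(v_n)\to2E(v)+\mu e_k>0$.*

*Proof of the Claim.* Lemma 7(a) gives $\kappa_0\|v_n\|_p^p\le2b$ for large $n$. If $\|v_n\|_2^2\le\mu$ and $n$ is large, then (8) gives
$$\tfrac12\Psi_n''(v_n)\ge Q+\tfrac12e_k-f'(v_n)\quad\text{on }H_n,$$
contradicting (13). So Lemma 7(b) applies. By (12), the limit $(v,\omega)$ satisfies
$$0<\kappa_0\|v\|_p^p+\mu(\omega-\alpha)=2E(v)+\mu e_k\le b,$$
so $v\in\mathcal S$.

Since $p<2^*$, we have $v_n\to v$ in $L^p$. With $M_n=\|v_n\|_2^2$, we also have $h_n'(M_n)\to\omega-\alpha$ and $h_n(M_n)=\frac13(M_n-\mu)h_n'(M_n)\to0$. Now (7) gives the convergence of the levels. ∎

Since $\Phi_n''(0)$ is positive definite, Lemma 5(b) applies to every $j$ with $j_0<j\le k$. By the Claim with $\varepsilon_n=0$, along a subsequence
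$$c_j(\Phi_n)\to c_j\in\mathcal T\cap(0,b]\qquad (j_0<j\le k).$$
The $c_j$ are nondecreasing in $j$. It suffices to rule out $c_j=c_{j+1}=:c$.

Let $\eta_n$ be the supremum of $\operatorname{dist}(\Phi_n(v),\mathcal T)$ over all critical points $v$ of $\Phi_n$ with $\Phi_n(v)\le b$ and $m^*(\Phi_n''(v))>j_0$. Put $\eta_n=0$ if there are none. By the Claim, $\eta_n\to0$. Choose $\varepsilon_n\to0$ with
$$\varepsilon_n>\eta_n+|c_j(\Phi_n)-c|+|c_{j+1}(\Phi_n)-c| .$$
For large $n$, the properties of the index give
$$i(\{\Psi_n>c-\varepsilon_n\})\ge i(\{\Phi_n>c-\varepsilon_n\})>n-j,$$
$$i(\{\Psi_n>c+\varepsilon_n\})\le i(\{\Phi_n>c+\varepsilon_n\})+i(U\cap H_n)\le n-j .$$

By Lemma 5(a), $\Psi_n$ has a critical point $v_n$ with $|\Psi_n(v_n)-c|\le\varepsilon_n$ and $m^*(\Psi_n''(v_n))\ge j$. By the Claim, along a subsequence $\chi=1$ near $v_n$. So $v_n$ is a critical point of $\Phi_n$ with the same Hessian, and
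$$c-4\varepsilon_n\le\Phi_n(v_n)\le c-2\varepsilon_n .$$
For large $n$, the point of $\mathcal T$ nearest to $\Phi_n(v_n)$ is $c$. Hence $\eta_n\ge2\varepsilon_n$, a contradiction. ∎

## 6. Mass and Morse index: proof of Theorem 2

The local estimate below uses a standard test function; compare [2, 12]. We combine it with a stopping-time argument, which needs neither blow-up analysis nor boundary regularity.

Extend $u$ by zero. For a bounded Lipschitz function $\phi$, testing (1) with $u\phi^2$ gives

$$L_u(u\phi)=\int u^2|\nabla\phi|^2-(p-2)\int|u|^p\phi^2. \tag{14}$$

For a cube $K$ of side $r$, let $2K$ be the concentric cube of side $2r$. Fix a Lipschitz function $0\le\zeta_K\le1$ that equals $1$ on $K$, vanishes outside $2K$, and satisfies $|\nabla\zeta_K|\le2/r$. Call $K$ *good* if $L_u(u\zeta_K^q)\ge0$, and *bad* otherwise.

**Good cubes.** Put $I=\int|u|^p\zeta_K^{2q}$. Note that $(q-1)p=2q$ and $2/p+1/q=1$. If $K$ is good, then (14) and Hölder's inequality give
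$$(p-2)I\le\frac{4q^2}{r^2}\int u^2\zeta_K^{2q-2}\le\frac{4q^2}{r^2}\,I^{2/p}\,|\Omega\cap2K|^{1/q}.$$
Thus $I\le Cr^{-2q}|\Omega\cap2K|$. Applying Hölder's inequality again,

$$\int_Ku^2\le C\,r^{-4/(p-2)}\,|\Omega\cap2K|. \tag{15}$$

**Bad cubes.** A grid of congruent cubes splits into $2^N$ classes, in each of which the doubled cubes have disjoint interiors. Within one class, the functions $u\zeta_K^q$ with $K$ bad are $L_u$-orthogonal, and $L_u$ is negative on each of them. Since $m(u)\le k$, a grid contains at most $2^Nk$ bad cubes.

**Summation.** Take nested dyadic grids of sides $r_j=2^{-j}r_0$, $j\ge0$, where $r_0=(|\Omega|/k)^{1/N}$. The bad cubes of generation $j$ have total measure at most $2^Nkr_j^N$, which tends to $0$. So almost every point lies in a good cube of generation $0$, or in a good cube whose parent is bad. Each generation contains at most $4^Nk$ cubes of the latter kind. By (15),
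$$\mu\le Cr_0^{-4/(p-2)}|\Omega|+Ck\sum_{j\ge1}r_j^{\,N-4/(p-2)} .$$
The series converges because $p>2+4/N$. Since $kr_0^N=|\Omega|$, we obtain
$$\mu\le C|\Omega|\,r_0^{-4/(p-2)}=C|\Omega|^{1-\sigma}k^\sigma .$$
The inclusion $(0,ck^\sigma]\subset\mathfrak A_k$ is Theorem 1(a) with $\varepsilon=1/2$. ∎

## 7. Coulomb-type potentials: proof of Theorem 4

Fix $\mu$. We show that, for every sufficiently small $t>0$, there is a solution of mass $\mu$ with $-t\le\omega<0$.

We may assume $r<\infty$. Since $V\in L^r+L^\infty$, it is form-bounded with respect to $-\Delta$ with relative bound zero. So the form $Q_R(u)=\int|\nabla u|^2+Vu^2$ on $H_0^1(B_R)$ satisfies (H).

**Solutions on balls.** The function $W_t=\max\{-V-t/2,\,0\}$ has compact support and belongs to $L^r$. We have
$$Q_R+t-f'(u)\ge\tfrac12\big[-\Delta+\tfrac t2-2W_t\big]+\tfrac12\big[-\Delta+\tfrac t2-2(p-1)|u|^{p-2}\big].$$
Apply (2), and Lemma 8 with the exponents $r$ and $q$. This gives an integer $k$, independent of $R$, such that
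$$m^*\big(Q_R+t-f'(u)\big)<k\qquad\text{whenever }\kappa_0\|u\|_p^p\le2\mu t .$$

Taking $u=0$ shows that $e_k(Q_R)>-t$. Since $-\Delta+V$ has at least $k$ negative eigenvalues and $C_c^\infty$ is dense in $H^1$, there is $\eta>0$ such that $e_k(Q_R)\le-\eta$ for all large $R$.

Proposition 6 with $\alpha=-t$ now gives solutions $(u_R,-\lambda_R)$ of mass $\mu$ on $B_R$, with
$$\eta\le\lambda_R\le t,\qquad\kappa_0\|u_R\|_p^p\le\mu\lambda_R .$$
Testing the equation with $u_R$ shows that these functions, extended by zero, are bounded in $H^1(\mathbb R^N)$.

**No mass escapes to infinity.** The Gagliardo–Nirenberg–Sobolev inequality gives
$$\|v\|_p^2\le C\lambda^{N/(2q)-1}\big(\|\nabla v\|_2^2+\lambda\|v\|_2^2\big)\qquad\text{for all }\lambda>0.$$
Together with Hölder's inequality, this yields
$$\int|u_R|^{p-2}v^2\le C\Big(\mu\,\lambda_R^{\frac N2-\frac2{p-2}}\Big)^{1/q}\big(\|\nabla v\|_2^2+\lambda_R\|v\|_2^2\big),$$
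with $C=C(N,p)$. The exponent of $\lambda_R$ is positive because $p>2+4/N$. We take $t$ so small that the factor in front of the last bracket is at most $1/2$.

Let $\rho$ be so large that $|V|\le\eta/4$ outside $B_\rho$. Let $\zeta$ be a Lipschitz cutoff that vanishes on $B_\rho$, equals $1$ outside $B_{2\rho}$, and satisfies $|\nabla\zeta|\le1/\rho$. Put $v=\zeta u_R$. Testing the equation with $\zeta^2u_R$ gives
$$\|\nabla v\|_2^2+\int(V+\lambda_R)v^2=\int|u_R|^{p-2}v^2+\int u_R^2|\nabla\zeta|^2 .$$
Consequently
$$\frac\eta4\int_{|x|>2\rho}u_R^2\le\frac\mu{\rho^2},$$
uniformly in $R$.

By this estimate and Rellich's theorem, a subsequence of $u_R$ converges weakly in $H^1(\mathbb R^N)$ and strongly in $L^2(\mathbb R^N)$ as $R\to\infty$. We may also assume that $\lambda_R$ converges. Passing to the limit against test functions in $C_c^\infty$, we obtain a solution of mass $\mu$ with $\omega\in[-t,-\eta]$. Letting $t\to0$ gives the required sequence. ∎
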